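\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pq}{\mathbb{P}^{\uparrow}}
\newcommand{\Eq}{\mathbb{E}^{\uparrow}}
\newcommand{\Pn}{\mathbb{P}^{(n)}}
\newcommand{\En}{\mathbb{E}^{(n)}}
\newcommand{\hth}{\widehat{\theta}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof of conditional consistency and normality for least squares estimators in population-size-dependent branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
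\maketitle

\begin{abstract}
Braunsteins, Hautphenne and Minuesa introduced weighted least squares estimators for population-size-dependent branching processes that die out almost surely. They showed that, given survival up to the end of the observation period, these estimators are consistent and asymptotically normal. We give a short proof of both results. The conditioned trajectory has a density with respect to the $Q$-process that depends only on the last observation, and under the $Q$-process the least squares score is essentially a martingale. Textbook limit theorems then suffice, with no coupling, no spectral gap and no truncation of the score.

We make explicit two regularity properties that the original proof uses without listing them, and show by example that neither can be omitted. We also remove one hypothesis from the normality theorem.
\end{abstract}

\noindent{\bf Keywords:} branching process; conditioning on survival; $Q$-process; change of measure; least squares; martingale.

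\noindent{\bf MSC 2020:} 60J80, 62M05.

\section{Introduction}\label{sec:intro}

A population living on limited resources tends to increase when it is small and to decline when it is large. The size at which the trend reverses is its carrying capacity, which one would like to estimate from census counts. A convenient model is the \emph{population-size-dependent branching process} (PSDBP)
\begin{equation}\label{eq:process}
Z_{n+1}=\sum_{j=1}^{Z_n}\xi_{n,j}(Z_n),\qquad n\ge0,
\end{equation}
where the offspring numbers $\xi_{n,j}(z)$ are independent and their law depends only on $z$. If the mean offspring stays away from one, and below it, in large populations, then extinction is certain. The populations that are monitored, however, are those that have survived. Estimators should therefore be studied under the laws
\[
\Pn:=\PP_i(\,\cdot\mid Z_n>0),
\]
where $i\geq1$ is the initial size. An estimator based on $Z_0,\dots,Z_n$ is \emph{$C$-consistent} if it converges to the true parameter in $\Pn$-probability.

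Braunsteins, Hautphenne and Minuesa \cite{BHM22} found that the empirical mean offspring $\hat m_n(z)$ at size $z$ converges under $\Pn$ to the mean offspring $m^\uparrow(z)$ of the \emph{$Q$-process}, the process conditioned never to die out. In \cite{BHM} they fitted a parametric model for $m^\uparrow$ to $\hat m_n$ by weighted least squares, and established $C$-consistency and asymptotic normality (Theorems 1 and 2 there). Their proof starts from the limit theorems of \cite{BHM22}, which rest on a spectral decomposition of the transition matrix and a coupling with the $Q$-process. These theorems handle finitely many sizes at a time. The infinite sum in the score is therefore truncated, and its tail is controlled by further spectral estimates and another use of the coupling \cite[Appendix A]{BHM}. We know of no simpler proof. The later work of Hautphenne and Horton \cite{HH} on birth-and-death processes also proceeds by coupling, and Lalovic, Georgiou and Kiss \cite{LGK} state their limit theorems under the law of the $Q$-process, on a finite state space.

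In this paper we prove both theorems without using any result of \cite{BHM22} or \cite{BHM}. There are two steps.
\begin{itemize}
\item The density of $\Pn$ with respect to the $Q$-process is a function of $Z_n$ alone. By dominated convergence, it has no asymptotic effect on a statistic that is insensitive to the last observation (Lemma \ref{lem:transfer}).
\item Under the $Q$-process, the sum of the errors over \emph{all} population sizes is a single martingale. Its central limit theorem needs only a second moment, which follows from a drift inequality (Lemmas \ref{lem:moment} and \ref{lem:limits}).
\end{itemize}
The triangle inequality then gives consistency, and one Taylor expansion gives normality. The proof in \cite{BHM} also uses continuity of the criterion and separation of its limiting minimum, which are not among the stated hypotheses. We state both, since the theorems are false without them (Remark \ref{rem:hyp} and Appendix \ref{app}).

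The ingredients have precedents. Conditional limit theorems have been derived from the $Q$-process by Breyer and Roberts \cite{BR}, Champagnat and Villemonais \cite{CV}, and O\c{c}afrain \cite{Oc}. The principle that a limit law survives reweighting by the initial state is due to Eagleson \cite{Ea}, and Gou\"ezel \cite{Gou} extended it to reweighting at both ends of a trajectory. Lemma \ref{lem:transfer} is an elementary Markov chain version of that principle. The martingale treatment of conditional least squares goes back to Klimko and Nelson \cite{KN}, and Lemma \ref{lem:moment} is a standard Foster--Lyapunov argument \cite{MT}. Our contribution is to combine these ideas into a direct proof.

Sections \ref{sec:background} and \ref{sec:wlse} describe the model and the estimators, and Section \ref{sec:results} states the results. A brief discussion follows in Section \ref{sec:disc}. Section \ref{sec:proofs} contains the proofs. Appendix \ref{app}, on which the proofs do not depend, contains the two counterexamples.

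\section{Background}\label{sec:background}

\subsection{The parametric model}

Let $\N=\{1,2,\dots\}$ and $\Theta\subseteq\R^d$. For $\theta\in\Theta$ and $z\in\N$, the offspring law at size $z$ is $(p_k(z,\theta))_{k\ge0}$, with mean $m(z,\theta)$. In \cite{BHM} the probabilities, means and variances are continuous in $\theta$. The true parameter $\theta_0$ is an interior point of $\Theta$, and we omit the argument $\theta$ when it equals $\theta_0$. Let $Q(\theta)$ be the transition matrix of \eqref{eq:process} restricted to $\N$. The standing assumption of \cite{BHM}, which we adopt, is the following.

\begin{ass}\label{ass:model}
For every $\theta\in\Theta$:
\begin{enumerate}[label=\textup{(C\arabic*)},nosep]
\item $Q(\theta)$ is irreducible;
\item $\limsup_{z\to\infty}m(z,\theta)<1$;
\item $\sup_{z}\sum_k k^\nu p_k(z,\theta)<\infty$ for every $\nu\in\N$.
\end{enumerate}
\end{ass}

\subsection{The $Q$-process}

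Under Assumption \ref{ass:model} there are, for each $\theta$, a number $\rho>0$ and strictly positive vectors $u,v$ with
\begin{equation}\label{eq:uv}
u^\top Q=\rho u^\top,\qquad Qv=\rho v,\qquad \sum_z u_z=\sum_z u_zv_z=1;
\end{equation}
see Gosselin \cite{Gos}. These objects are needed to define the estimators, and \eqref{eq:uv} is all that we use about them. The \emph{$Q$-process} is the Markov chain on $\N$ with transition matrix
\[
P_{zy}:=\frac{Q_{zy}v_y}{\rho v_z}.
\]
It is irreducible and has the invariant law $\pi_z:=u_zv_z$, so it is positive recurrent. It is also aperiodic: $Q_{z1}>0$ for some $z$, which forces $p_1(z)>0$ and hence $Q_{zz}\ge p_1(z)^z>0$.

We write $\Pq$ for the law under which $(Z_n)$ is the $Q$-process with parameter $\theta_0$ started at $i$, and $\Pq_\pi$ for its stationary version. For each $\theta$, the mean and variance of $Z_1/z$ in the $Q$-process started at $z$ are
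\[
m^\uparrow(z,\theta):=\sum_y P_{zy}(\theta)\,\frac yz,\qquad
\sigma^{2\uparrow}(z,\theta):=\sum_y P_{zy}(\theta)\Big\{\frac yz-m^\uparrow(z,\theta)\Big\}^2 .
\]

\section{Weighted least squares estimators}\label{sec:wlse}

With the convention $0/0=0$, put
\[
\hat\pi_n(z):=\frac1n\sum_{k=1}^n\ind{Z_{k-1}=z},\qquad
\bar Z_n:=\frac1n\sum_{k=1}^nZ_{k-1},\qquad
\hat m_n(z):=\frac{\sum_{k=1}^nZ_k\ind{Z_{k-1}=z}}{nz\,\hat\pi_n(z)}.
\]
Given weights $\hat w_n(z)$ computed from $Z_0,\dots,Z_n$, the estimator $\hth$ of \cite{BHM} is a minimiser over $\Theta$ of
\[
S_n(\theta):=\sum_z\hat w_n(z)\{\hat m_n(z)-m^\uparrow(z,\theta)\}^2 .
\]
Any measurable choice of minimiser is allowed, and $\hth$ is arbitrary when there is none. The weights are required to satisfy:
\begin{enumerate}[label=(A\arabic*)]
\item Each $\hat w_n$ is a probability distribution on $\N$, and there is a probability distribution $w$ such that $\hat w_n(z)\to w_z$ in $\Pn$-probability for every $z$.
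\end{enumerate}
The two main examples are
\[
\hat w_n^{(1)}(z):=\hat\pi_n(z)\qquad\text{and}\qquad \hat w^{(2)}_n(z):=z\hat\pi_n(z)/\bar Z_n .
\]
By Lemma \ref{lem:limits}(a) below they satisfy (A1), with limits $\pi_z$ and $z\pi_z/\kappa$ respectively, where $\kappa:=\sum_zz\pi_z<\infty$.

\section{Asymptotic properties}\label{sec:results}

The initial size $i\in\N$ is arbitrary and fixed. Define the errors and the limiting criterion by
\[
e_n(z):=\hat m_n(z)-m^\uparrow(z,\theta_0),\qquad
S(\theta):=\sum_zw_z\{m^\uparrow(z,\theta)-m^\uparrow(z,\theta_0)\}^2 .
\]
The remaining hypotheses of \cite{BHM} are as follows. (There, the bounds in (A5) are required near every parameter value.)
\begin{enumerate}[label=(A\arabic*),start=2]
\item The map $\theta\mapsto(m^\uparrow(z,\theta))_{z:\,w_z>0}$ is injective.
\item $M:=\sup_{\theta,z}m^\uparrow(z,\theta)<\infty$.
\item There is a constant $C$ with $\Pn(\sup_z|e_n(z)|<C)\to1$.
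\item Each $m^\uparrow(z,\cdot)$ is twice continuously differentiable, and its first and second derivatives are bounded near $\theta_0$, uniformly in $z$. With $g(z):=\nabla_\theta m^\uparrow(z,\theta_0)$, the matrix $\eta:=2\sum_zw_z\,g(z)g(z)^\top$ is invertible.
\end{enumerate}
The proof in \cite{BHM} uses two more properties, discussed in Remark \ref{rem:hyp}.
\begin{enumerate}[label=(B\arabic*)]
\item Each $m^\uparrow(z,\cdot)$ is continuous.
\item $\inf\{S(\theta):\theta\in\Theta,\ \|\theta-\theta_0\|>\eps\}>0$ for every $\eps>0$.
\end{enumerate}

\begin{thm}[$C$-consistency]\label{thm:cons}
Suppose that \textup{(A1)--(A4)}, \textup{(B1)} and \textup{(B2)} hold. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\Pn(S_n\text{ attains its minimum on }\Theta)\to1$;
\item $\Pn(\|\hth-\theta_0\|>\eps)\to0$ for every $\eps>0$.
\end{enumerate}
\end{thm}

\begin{thm}[$C$-normality]\label{thm:norm}
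Suppose that \textup{(A2)--(A5)} and \textup{(B2)} hold, and that the weights are of one of three kinds:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item \textup{(A1)} holds and, for some $z^*$, $\hat w_n(z)=0$ for all $n$ and all $z\ge z^*$;
\item $\hat w_n=\hat w^{(1)}_n$ for all $n$;
\item $\hat w_n=\hat w^{(2)}_n$ for all $n$.
\end{enumerate}
Then, under $\Pn$,
\[
\sqrt n\,(\hth-\theta_0)\xrightarrow{\ d\ }\mathcal N(0,\eta^{-1}\zeta\eta^{-1}),\qquad
\zeta:=4\sum_zw_z^2\,\frac{\sigma^{2\uparrow}(z)}{u_zv_z}\,g(z)g(z)^\top .
\]
\end{thm}

\begin{remark}\label{rem:hyp}
These are Theorems 1 and 2 of \cite{BHM}, with the conditions of their proof written out. That proof passes through \cite[Lemma 3]{BHM}. The lemma assumes continuous criteria, which is what (B1) provides. Its proof also takes the infimum in (B2) to be positive, which does not follow from uniqueness of the minimum when $\Theta$ is not compact. Appendix \ref{app} shows that Theorem \ref{thm:cons}(i) is false without (B1), and that Theorems \ref{thm:cons}(ii) and \ref{thm:norm} are false without (B2).

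Condition (B1) is part of (A5). Condition (B2) is the usual requirement of a well-separated minimum \cite[Section 5.2]{vdV}. For compact $\Theta$ it follows from (A2), (A3) and (B1), because $S$ is then continuous and vanishes only at $\theta_0$. So (B2) is not needed if one minimises over a compact neighbourhood of $\theta_0$. Under (A1)--(A4) alone, our proof still shows that $S(\theta)\to0$ in probability, uniformly over the minimisers $\theta$ of $S_n$; see \eqref{eq:basic}.
\end{remark}

Condition (A4) holds for bounded offspring numbers, but is awkward to check otherwise. For the weights of Theorem \ref{thm:norm} it is superfluous.

\begin{prop}\label{prop:A4}
For weights of the kinds \textup{(i)--(iii)}, Theorems \ref{thm:cons} and \ref{thm:norm} hold without \textup{(A4)}.
\end{prop}

\section{Discussion}\label{sec:disc}

Apart from aperiodicity, the branching structure is used only to bound the second moment of $\pi$. In particular, Lemma \ref{lem:transfer} holds for every irreducible aperiodic killed chain on a countable set that satisfies \eqref{eq:uv}, however slowly its $Q$-process mixes. The argument is qualitative: unlike the coupling of \cite{BHM22}, it does not estimate how close the conditioned trajectory is to the $Q$-process.

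\section{Proofs}\label{sec:proofs}

We use three textbook results; see \cite[Chapters 3 and 4]{Br} for the first two and \cite[Corollary 3.1]{HallHeyde} for the third.
\begin{enumerate}[label=(T\arabic*)]
\item $P^k_{zy}\to\pi_y$ as $k\to\infty$, for all $z,y$.
\item $n^{-1}\sum_{k=1}^nf(Z_{k-1},Z_k)\to\Eq_\pi f(Z_0,Z_1)$ holds $\Pq$-almost surely, whenever the right-hand side is finite and $f\geq0$.
\item Let $D_k$ be square-integrable martingale differences for a filtration $(\mathcal F_k)$. Suppose that $n^{-1}\sum_{k\le n}\EE[D_k^2\mid\mathcal F_{k-1}]$ converges in probability to a constant $s^2\ge0$, and that $n^{-1}\sum_{k\le n}\EE[D_k^2\ind{|D_k|>\eps\sqrt n}]\to0$ for all $\eps>0$. Then $n^{-1/2}\sum_{k\le n}D_k$ converges in distribution to $\mathcal N(0,s^2)$.
\end{enumerate}
Since the stationary chain starts at $i$ with probability $\pi_i$, we also have
\begin{equation}\label{eq:dom}
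\Pq\le\pi_i^{-1}\,\Pq_\pi,\qquad\text{and in particular}\qquad \Pq(Z_n=y)\le\pi_y/\pi_i .
\end{equation}

\begin{lem}\label{lem:transfer}
Let $F_n$ be a complex function of $(Z_0,\dots,Z_n)$ with $|F_n|\le1$. If $F_n-F_{n-1}\to0$ in $\Pq$-probability, then $\En F_n-\Eq F_n\to0$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:transfer}.}
The probability of a path $i=z_0,\dots,z_n$ in $\N$ under $\PP_i$ is $\rho^nv_i/v_{z_n}$ times its probability under $\Pq$. Hence
\begin{equation}\label{eq:density}
\En F_n=\frac{\Eq[F_n/v_{Z_n}]}{\Eq[1/v_{Z_n}]}.
\end{equation}
Because $\sum_y\pi_y/v_y=\sum_yu_y=1$,
\[
\Eq[F_n/v_{Z_n}]-\Eq F_n=\sum_y\frac{c_n(y)}{v_y},\qquad
c_n(y):=\Eq\big[F_n\,(\ind{Z_n=y}-\pi_y)\big].
\]
Replace $F_n$ by $F_{n-k}$ and apply the Markov property at time $n-k$. With \eqref{eq:dom}, this gives
\[
|c_n(y)|\le\Eq|F_n-F_{n-k}|+\pi_i^{-1}\sum_z\pi_z\,|P^k_{zy}-\pi_y| .
\]
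Let $n\to\infty$ and then $k\to\infty$. By the hypothesis and (T1), $c_n(y)\to0$. Moreover $|c_n(y)|/v_y\le2u_y/\pi_i$ by \eqref{eq:dom}, and this bound is summable. So the numerator in \eqref{eq:density} is $\Eq F_n+o(1)$. Taking $F_n\equiv1$ shows that the denominator tends to $1$. \qed

\begin{lem}\label{lem:moment}
$\sum_zz^2\pi_z<\infty$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:moment}.}
Under $\PP_z$, the ratio $Z_1/z$ is an average of $z$ independent offspring numbers. By (C3), $Z_1/z-m(z)$ has variance $O(1/z)$ and is bounded in every $L^p$, so it tends to $0$ in every $L^p$ as $z\to\infty$. By (C2), for all large $p$,
\[
\limsup_{z\to\infty}\EE_z[(Z_1/z)^p]\le\Big(\limsup_{z\to\infty}m(z)\Big)^p<\rho/2 .
\]
For such $p$ put $W_p(z):=z^p/v_z$. Then $PW_p(z)=\rho^{-1}\EE_z[(Z_1/z)^p]\,W_p(z)$, so
\[
PW_p\le\tfrac12W_p+b\,\mathbf 1_A
\]
for some constant $b$ and some finite nonempty set $A$. Iterating gives $P^nW_p\le2^{-n}W_p+2b$, and so, by (T1) and Fatou's lemma,
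\begin{equation}\label{eq:umom}
\sum_z\pi_zW_p(z)=\sum_zu_zz^p<\infty .
\end{equation}
Along the $Q$-process, $W_p(Z_n)$ is a positive supermartingale until $A$ is hit, which happens almost surely from every state. Optional stopping gives $W_p\ge\min_AW_p>0$. Therefore $z^2=W_{p+2}(z)/W_p(z)$ is at most a constant times $W_{p+2}(z)$, and \eqref{eq:umom} for $p+2$ completes the proof. \qed

\begin{lem}\label{lem:limits}
Under $\Pn$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hat\pi_n(z)\to\pi_z$, $e_n(z)\to0$ and $\bar Z_n\to\kappa$ in probability, for each $z$.
\item If $a:\N\to\R^r$ satisfies $\|a(z)\|=O(z)$, then
\[
X_n(a):=\sqrt n\sum_z\hat\pi_n(z)\,e_n(z)\,a(z)\xrightarrow{\ d\ }
\mathcal N\Big(0,\ \sum_z\pi_z\,\sigma^{2\uparrow}(z)\,a(z)a(z)^\top\Big).
\]
\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:limits}.}
(a) The three limits hold $\Pq$-almost surely by (T2). Apply Lemma \ref{lem:transfer} with $F_n$ the indicator that the statistic differs from its limit by more than $\eps$.

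(b) By the Cram\'er--Wold device we may take $r=1$. Put $R_k:=Z_k/Z_{k-1}-m^\uparrow(Z_{k-1})$. By the definition of $\hat m_n$,
\begin{equation}\label{eq:resid}
\hat\pi_n(z)\,e_n(z)=\frac1n\sum_{k=1}^nR_k\ind{Z_{k-1}=z}.
\end{equation}
Thus $X_n:=X_n(a)=n^{-1/2}\sum_{k\le n}D_k$, where $D_k:=a(Z_{k-1})R_k$. Under $\Pq$ the $D_k$ are martingale differences. Since $z^2\sigma^{2\uparrow}(z)\le\sum_yP_{zy}y^2$ and $\pi P=\pi$, Lemma \ref{lem:moment} gives
\[
s^2:=\Eq_\pi D_1^2=\sum_z\pi_z\,\sigma^{2\uparrow}(z)\,a(z)^2\le\sup_z\frac{a(z)^2}{z^2}\,\sum_y\pi_yy^2<\infty .
\]
By (T2), the averaged conditional variances converge to $s^2$. By \eqref{eq:dom} and stationarity, the $D_k^2$ are uniformly integrable under $\Pq$, which gives the Lindeberg condition. So $X_n\to\mathcal N(0,s^2)$ in distribution under $\Pq$, by (T3). Finally, $D_n$ and $X_{n-1}$ are tight, so
\[
X_n-X_{n-1}=D_n/\sqrt n-\big(1-\sqrt{1-1/n}\,\big)X_{n-1}\to0
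\]
in $\Pq$-probability. Lemma \ref{lem:transfer} with $F_n=\exp(\sqrt{-1}\,tX_n)$, $t\in\R$, shows that the limit law is the same under $\Pn$. \qed

\medskip

From now on $o_P(1)$ refers to $\Pn$. We write $m_\theta:=m^\uparrow(\cdot,\theta)$ and
\[
\|f\|_n^2:=\sum_z\hat w_n(z)f(z)^2,\qquad \delta_n:=\sum_z|\hat w_n(z)-w_z| .
\]

\noindent\textbf{Proof of Theorem \ref{thm:cons}.}
Both $\hat w_n$ and $w$ have mass one, so $\delta_n=2\sum_z(w_z-\hat w_n(z))^+$. On the event in (A4),
\[
\|e_n\|_n^2\le C^2\delta_n+\sum_zw_z\min\{e_n(z)^2,C^2\}.
\]
In each of these two series, the $z$th term is at most a constant times $w_z$, and it is $o_P(1)$ by (A1) or Lemma \ref{lem:limits}(a). Taking expectations and using dominated convergence, we obtain
\begin{equation}\label{eq:small}
\delta_n=o_P(1),\qquad\|e_n\|_n=o_P(1).
\end{equation}
Now $S_n(\theta)=\|e_n-(m_\theta-m_{\theta_0})\|_n^2$. If $S_n(\theta)\le S_n(\theta_0)$, the triangle inequality gives $\|m_\theta-m_{\theta_0}\|_n\le2\|e_n\|_n$. Since $|m_\theta-m_{\theta_0}|\le M$, it follows that
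\begin{equation}\label{eq:basic}
\sup\{S(\theta):S_n(\theta)\le S_n(\theta_0)\}\le4\|e_n\|_n^2+M^2\delta_n=o_P(1).
\end{equation}
Let $B\subseteq\Theta$ be any closed ball of positive radius centred at $\theta_0$. By \eqref{eq:basic} and (B2), with probability tending to one, $S_n>S_n(\theta_0)$ everywhere outside $B$. On the event in (A4), $S_n$ is continuous by (A3), (B1) and dominated convergence, so it attains its minimum on $B$. When both events occur, a global minimiser exists and all global minimisers lie in $B$. This proves (i) and (ii). \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:norm}.}
In all three cases (A1) and (B1) hold, so \eqref{eq:small} and Theorem \ref{thm:cons} apply. Define
\[
U_n:=\sqrt n\sum_z\hat w_n(z)\,e_n(z)\,g(z),\qquad a(z):=\frac{w_z}{\pi_z}\,g(z).
\]
In each case $\|a(z)\|=O(z)$, because $g$ is bounded. We claim that $U_n=X_n(a)+o_P(1)$. In case (ii), $U_n=X_n(a)$. In case (iii), $U_n=(\kappa/\bar Z_n)X_n(a)$. In case (i), once every $z<z^*$ has been visited,
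\[
U_n-X_n(a)=\sum_{z<z^*}\Big\{\frac{\hat w_n(z)}{\hat\pi_n(z)}-\frac{w_z}{\pi_z}\Big\}\,g(z)\,X_n(\mathbf 1_{\{z\}}).
\]
The claim therefore follows from Lemma \ref{lem:limits}, whose part (b) then gives
\begin{equation}\label{eq:score}
U_n\xrightarrow{\ d\ }\mathcal N(0,\zeta/4).
\end{equation}

Put $\Delta_n:=\hth-\theta_0=o_P(1)$. With probability tending to one, $\hth$ is an interior minimiser of the finite sum $S_n$ and lies in a ball on which the bounds of (A5) hold. On this event, Taylor's formula gives
\begin{align*}
0=-\tfrac12\nabla S_n(\hth)
&=\sum_z\hat w_n(z)\,\big\{g(z)+O(\|\Delta_n\|)\big\}\big\{e_n(z)-g(z)^\top\Delta_n+O(\|\Delta_n\|^2)\big\}\\
&=n^{-1/2}U_n-\tfrac12\eta\,\Delta_n+O\big(\|\Delta_n\|\,(\delta_n+\|e_n\|_n+\|\Delta_n\|)\big),
\end{align*}
with constants that are deterministic and independent of $z$ and $n$. Here we used $\sum_z\hat w_n(z)|e_n(z)|\le\|e_n\|_n$ and $\sum_z\hat w_n(z)g(z)g(z)^\top=\frac12\eta+O(\delta_n)$. By \eqref{eq:small},
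\[
\sqrt n\,\Delta_n=2\eta^{-1}U_n+o_P(1)\,\sqrt n\,\|\Delta_n\| .
\]
Since $U_n$ is tight, so is $\sqrt n\,\Delta_n$. The last term is therefore $o_P(1)$, and the theorem follows from \eqref{eq:score}. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:A4}.}
For these weights $S_n$ is a finite sum, so (A4) was needed only to show that $\|e_n\|_n=o_P(1)$. By Lemma \ref{lem:limits}(a), the sizes $z\le K$ contribute $o_P(1)$ to $\|e_n\|_n^2$, for any fixed $K$. This settles case (i). In cases (ii) and (iii) we have $\hat w_n(z)\le z\hat\pi_n(z)$, so \eqref{eq:resid} and the Cauchy--Schwarz inequality give
\[
\sum_{z>K}\hat w_n(z)e_n(z)^2\le\frac1n\sum_{k=1}^nZ_{k-1}R_k^2\ind{Z_{k-1}>K}.
\]
By (T2) and Lemma \ref{lem:transfer}, the right-hand side converges in $\Pn$-probability to $\sum_{z>K}z\pi_z\sigma^{2\uparrow}(z)$. By Lemma \ref{lem:moment}, this is the tail of a convergent series. Let $K\to\infty$. \qed

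\appendix

\section{Conditions (B1) and (B2) cannot be omitted}\label{app}

Both examples satisfy Assumption \ref{ass:model} and have offspring probabilities, means and variances that are continuous in $\theta$. We identify $\rho$ and $v$ as follows. Suppose that $V(z)=z^p$ satisfies $QV=\lambda V$. Then $u^\top V<\infty$ by \eqref{eq:umom}, which is valid for every $\theta$, and so $\lambda=\rho$. Thus $V/v$ is a positive harmonic function of the recurrent chain $P$, and is constant.

\begin{example}[(A1)--(A5) hold, but $\hth$ is not $C$-consistent]
Let $\Theta=\R$ and $\theta_0=0$. Put
\[
f_1(\theta)=\frac{\theta}{1+\theta^2},\qquad f_2(\theta)=f_1(\theta)\,\frac{1-\theta^2}{1+\theta^2},\qquad f_z=0\quad(z\ge3).
\]
The map $(f_1,f_2)$ is injective and traces a figure eight. At size $z$, give $0$, $1$ and $2$ offspring the probabilities $\frac12+s_z$, $\frac12-2s_z$ and $s_z$, where $s_z=\frac18+\frac z{16}f_z(\theta)$. The offspring mean is $\frac12$ and the variance is $\frac14+2s_z$. So $\rho=\frac12$, $v_z\propto z$, and
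\[
m^\uparrow(z,\theta)=\frac{2\,\EE_z[Z_1^2]}{z^2}=\frac12+\frac1z+\frac{f_z(\theta)}4 .
\]
With either $\hat w^{(1)}_n$ or $\hat w_n^{(2)}$, conditions (A1)--(A5) hold. Up to a term not involving $\theta$,
\[
S_n(\theta)=\sum_{z=1,2}\hat w_n(z)\{e_n(z)-f_z(\theta)/4\}^2 .
\]
The image of $(f_1,f_2)$ is compact, so a minimiser exists. Suppose that sizes $1$ and $2$ have been visited and that $e_n(1)e_n(2)<0$. By Lemma \ref{lem:limits}, this event has $\Pn$-probability tending to $\frac12$.

If $0<|\theta|<1$, then $f_1(\theta)f_2(\theta)>0$, so for one $z\in\{1,2\}$ the sign of $f_z(\theta)$ is opposite to that of $e_n(z)$. Replacing $\theta$ by $1/\theta$ changes only the sign of $f_2$, and replacing it by $-1/\theta$ changes only the sign of $f_1$. One of these replacements strictly decreases $S_n$. Nor is $0$ a minimiser: if $|\theta|$ is large and $\theta$ has the sign of $e_n(1)$, then $f_z(\theta)/4$ lies strictly between $0$ and $e_n(z)$ for $z=1,2$. Hence $\liminf_n\Pn(|\hth|\ge1)\ge\frac12$.
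\end{example}

\begin{example}[(A1)--(A4) and (B2) hold, but $\hth$ need not exist]
Let $\Theta=[-1,1]$ and $\theta_0=0$, and put all the weight on $z=1$. Set $c(\theta)=(4^{1-j}-\theta)/3$ for $4^{-j}<\theta<4^{1-j}$, $j\in\N$, and $c=0$ elsewhere. The function $f(\theta)=\theta+c(\theta)$ is strictly increasing, and $|f(\theta)|\ge|\theta|$. Its range omits each interval $(4^{-j},2\cdot4^{-j}]$ but accumulates at the right endpoint.

Let $\alpha(\theta)$ be the distance from $\theta$ to the closed set $\{c=0\}$. Let $J$ be Poisson with mean $c(\theta)/\alpha(\theta)$ with probability $\alpha(\theta)$, and $0$ otherwise. Let $Y=3\pm1+J$, where the signs have probabilities $(1\pm\theta)/2$ and are independent of $J$. The law of $Y$ is continuous in $\theta$ in total variation, and $\EE Y=3+f(\theta)$.

At size $1$, put $p_k(1,\theta)=\PP(Y=k)/(2k^2)$ for $k\ge1$, with the remaining mass at $0$. At size $z\ge2$, take the binomial law with two trials whose success probability makes $\EE_z[Z_1^2]=z^2/2$; then $m(z)\le2^{-1/2}$. We obtain $\rho=\frac12$, $v_z\propto z^2$ and $P_{1k}=\PP(Y=k)$, so that $m^\uparrow(1,\theta)=3+f(\theta)$. Conditions (A1)--(A3) and (B2) follow, and (A4) holds because offspring numbers are at most $4$ when $\theta=0$.

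Here $S_n(\theta)=\{e_n(1)-f(\theta)\}^2$. For $n=16^j$, this function has no minimiser when $\frac32<\sqrt n\,e_n(1)<2$. Since $\sigma^{2\uparrow}(1)=1$, Lemma \ref{lem:limits} shows that the $\Pn$-probability of this event has a positive limit.
\end{example}

\end{document}
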